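# Anderson localization of Bogoliubov excitations in disordered Gross–Pitaevskii chains and strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the small oscillations of a Bose–Einstein condensate of positive density in a random potential, on a lattice chain or strip. For bounded, absolutely continuous disorder, we prove that they are all exponentially localized, whatever the strengths of the disorder and of the interaction. On the chain, when the chemical potential lies above the random potential, we also compute the $\omega^{-2}$ divergence of the localization length. The obstacle is that the Bogoliubov operator is not self-adjoint and depends on the disorder through the ground state, in a nonlocal and non-monotone way. We overcome it by taking the ground state itself as the random variable: the dependence becomes local, and the Hessian of the energy stays nonnegative under every local change.

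**Contents.** 1 Introduction · 2 System of study · 3 Main results · 4 Lyapunov exponents · 5 Pure point spectrum · 6 Low frequencies · Appendices

## 1 Introduction

At the mean-field level, a Bose–Einstein condensate on a lattice with impurities obeys the discrete Gross–Pitaevskii equation

$$i\partial_t\psi=\Big(\underbrace{-\Delta}_{\text{hopping}}+\underbrace{V}_{\text{random potential}}+\underbrace{g|\psi|^2}_{\text{repulsion}}-\mu\Big)\psi,$$

where $\mu$ is the chemical potential. Its ground state is a positive solution of

$$(-\Delta+V+g\phi^2-\mu)\phi=0.\tag{1}$$

In an infinite system of positive density, $\phi$ is a stationary random field and is therefore extended. Writing $\psi=\phi+\varepsilon(u_1+iu_2)$ with $u_1,u_2$ real, one finds at first order

$$\partial_tu_1=L_-u_2,\qquad \partial_tu_2=-L_+u_1,\tag{2}$$

with $L_-=-\Delta+V+g\phi^2-\mu$ and $L_+=L_-+2g\phi^2$. The normal modes $u_1=a\cos\omega t$, $u_2=-b\sin\omega t$ are the elementary excitations of the condensate. They solve the Bogoliubov equations

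$$\boxed{L_+a=\omega b,\qquad L_-b=\omega a.}\tag{3}$$

In one dimension, all the modes of nonzero frequency are expected to be Anderson localized, with a localization length that diverges as $\omega^{-2}$ in the superfluid regime [3, 12, 13, 17]. Two features put this prediction outside the usual theory of random operators. First, (3) is not a self-adjoint eigenvalue problem. Second, changing $V$ at one site changes $\phi$ everywhere, and the condensate screens the change. The coefficients of (3) are thus not independent, and their variation has neither finite rank nor a definite sign. Screening has visible effects: at leading order for strong interactions, it even produces a divergence of the localization length at a nonzero frequency [13].

In this paper,

- we prove that, on a strip of any width, no Lyapunov exponent of (3) vanishes at any frequency $\omega\ne0$;
- we prove that the exponentially decaying modes are almost surely complete, so that the linearized flow carries no energy to infinity;
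- we establish the $\omega^{-2}$ law on the chain when $\mu>\sup V$, with a constant that is exact in the strength of the disorder.

The first two results require no small or large parameter. They hold for bounded potentials with absolutely continuous conditional laws. Singular laws are allowed only in the third result, and we do not treat continuum models.

Our starting point is that $L_-=-\Delta+\Delta\phi/\phi$, so that (3) depends on $\phi$ alone, and locally. We show that the law of $\phi$ is locally absolutely continuous, and that local changes of $\phi$ move the transfer matrix in every direction of the symplectic group. Together with Ledrappier's theorem [15], this excludes zero exponents. It also provides, near each frequency, a change of $\phi$ that acts monotonically on the solutions of (3). Since the Hessian $M=\mathrm{diag}(L_+,L_-)$ stays nonnegative along this change, we can average spectral measures and conclude in the manner of Kotani [14] and Simon and Wolff [24]. The spectral measures come from conjugating the flow by $M^{1/2}$. This device is classical for quadratic boson Hamiltonians [5, 11], and we use it in the operator form given in [7].

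Localization of Bogoliubov excitations was derived for weak disorder, by perturbative arguments, by Bilas and Pavloff [3] and by Lugan, Clément, Bouyer, Aspect and Sanchez-Palencia [17]. The lattice problem has been studied by analytical approximations and numerically, on the chain in [12, 13] and on strips in [8]. The form of (3) with $\phi$ as the only input appears in [13].

On the rigorous side, the ground state of a disordered one-dimensional condensate is analyzed in [23]. Slow propagation of fluctuations around a spatially localized condensate is proved at strong disorder in [16]. Localization is known for random block operators of Bogoliubov–de Gennes type whose entries are prescribed independent variables [4, 9]. The closest results with a self-consistent potential concern weakly interacting fermions in Hartree–Fock theory [6, 18]. They deal with the static mean-field Hamiltonian, and [18] relies on the regularity of the conditional law of the effective potential. We know of no earlier proof of localization for (3) at positive density, for any $g>0$.

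Section 2 describes the model and Section 3 states the theorems. The exponents are studied in Section 4, the spectrum in Section 5, and low frequencies in Section 6.

## 2 System of study

### 2.1 Notation

Let $\Gamma$ be a finite connected graph with $W\ge1$ vertices. We work on the product graph $X=\mathbb Z\times\Gamma$, with sites $x=(n,s)$ and Laplacian $(\Delta u)_x=\sum_{y\sim x}(u_y-u_x)$. The chain is the case $W=1$. We write $u_n$ for the restriction of $u$ to the layer $n$, and $u_I$ for its restriction to $I\times\Gamma$. Intervals of $\mathbb Z$ are finite unless stated otherwise.

A *profile* is a bounded function $\phi>0$ on $X$ with $\sup_{x\sim y}\phi_x/\phi_y<\infty$. Replacing $\phi_I$ by any $\xi\in(0,\infty)^{I\times\Gamma}$ gives another profile, denoted $(\xi,\phi_{I^c})$.

Scalar products are linear on the right. The positive constants $c,C$ may differ between occurrences.

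### 2.2 The static problem

The energy is

$$\mathcal E(\psi)=\langle\psi,(-\Delta+V-\mu)\psi\rangle+\frac g2\sum_x|\psi_x|^4 .$$

**Assumption 1 (Disorder).** The process $(V_n)_{n\in\mathbb Z}$ is real, bounded, stationary and ergodic. For every interval $I$, the conditional law of $V_I$ given $V_{I^c}$ is almost surely absolutely continuous.

This covers bounded i.i.d. variables with any density, multiplied by any nonzero constant. It also allows correlations.

**Assumption 2 (Nonempty condensate).** We have $g>0$ and $\mu>E_0$, where $E_0$ is the almost sure bottom of the spectrum of $-\Delta+V$.

For $\mu\le E_0$, the energy is minimized by $\psi=0$. Call a bounded potential *admissible* if the essential spectrum of $-\Delta+V$ meets $(-\infty,\mu)$. This holds almost surely, because an ergodic operator has no discrete spectrum [20], and it is preserved when finitely many values of $V$ are changed.

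**Proposition 1 (Ground state).** *Let $V$ be admissible. For every interval $\Lambda$, the energy has a unique nonnegative minimizer $\phi^\Lambda$ among functions supported in $\Lambda\times\Gamma$. As $\Lambda\uparrow\mathbb Z$, it increases to a profile $\phi$ that solves (1). The map $V\mapsto\phi$ is Borel and nonincreasing, and it commutes with translations.*

The ground state is therefore a stationary ergodic process. The next statement is the only place where the absolute continuity of $V$ is used.

**Proposition 2 (Local absolute continuity).** *Let $I$ be an interval and $N$ a Borel set of profiles. Suppose that the section $\{\xi:(\xi,\phi_{I^c})\in N\}$ is Lebesgue-null for every profile $\phi$. Then the ground state almost surely does not belong to $N$.*

Both propositions are proved in Appendix A.

### 2.3 The linearized dynamics

For an arbitrary profile $\phi$, define the bounded operators

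$$L_-=-\Delta+\frac{\Delta\phi}\phi,\qquad L_+=L_-+2g\phi^2,\qquad M=\begin{pmatrix}L_+&0\\0&L_-\end{pmatrix},\qquad\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

For the ground state, they agree with those of the introduction. With $w=(a,b)$, equation (3) reads $Mw=\omega\sigma w$. With $w=(u_1,iu_2)$, equation (2) reads $i\partial_tw=\sigma Mw$. We consider both on $\ell^2=\ell^2(X,\mathbb C^2)$.

Expanding the squares shows that

$$\langle w,Mw\rangle=\sum_{\text{edges }\{x,y\}}\phi_x\phi_y\Big|\frac{w_x}{\phi_x}-\frac{w_y}{\phi_y}\Big|^2+2g\sum_x\phi_x^2|a_x|^2.\tag{4}$$

Hence $M\ge0$ for every profile, and we can define the bounded self-adjoint operator

$$\boxed{H=M^{1/2}\sigma M^{1/2}.}$$

It generates the linearized flow, in the sense that $M^{1/2}w(t)=e^{-itH}M^{1/2}w(0)$. For the ground state, almost surely $\phi\notin\ell^2$. Then $M$ is injective by (4), and so is $H$.

For finitely supported $f$, let $\nu_f$ be the spectral measure of $H$ in the vector $M^{1/2}\sigma f$. The identity $(AB-z)^{-1}=z^{-1}\big(A(BA-z)^{-1}B-1\big)$, with $A=\sigma M^{1/2}$ and $B=M^{1/2}$, shows that $M-z\sigma$ is invertible for $z\notin\mathbb R$. It also gives

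$$\int\frac{\nu_f(d\omega)}{\omega-z}=z\langle f,(M-z\sigma)^{-1}f\rangle+\langle f,\sigma f\rangle.\tag{5}$$

### 2.4 Transfer matrices

For real $\omega$, equation (3) has the form $w_{n+1}+w_{n-1}=D_nw_n$. The real symmetric $2W\times2W$ matrix $D_n$ depends only on $\omega$ and on $\phi_{n-1},\phi_n,\phi_{n+1}$. Setting $\hat w_n=(w_n,w_{n-1})$, we get

$$\hat w_{n+1}=A_n\hat w_n,\qquad A_n=\begin{pmatrix}D_n&-1\\1&0\end{pmatrix}.$$

These matrices belong to the symplectic group $\mathrm{Sp}$ of the form $\Omega(\hat w_n,\hat w_n')=w_n\cdot w'_{n-1}-w_{n-1}\cdot w'_n$ on $\mathbb R^{4W}$. For the ground state they are bounded, stationary and ergodic. Their Lyapunov exponents $\gamma_1\ge\dots\ge\gamma_{4W}$ are symmetric about zero, and the inverse localization length is

$$\gamma(\omega)=\gamma_{2W}(\omega)\ge0 .$$

For $I=[p,q]$, let $T_I=A_{q+1}\cdots A_{p-1}$, the product of all the matrices that involve $\phi_I$. Under a variation of $\phi_I$, the Leibniz rule gives, for every solution $w$ of (3),

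$$\Omega\big(T_I^{-1}\delta T_I\,\hat w_{p-1},\hat w_{p-1}\big)=\sum_xw_x\cdot(\delta M\,w)_x.\tag{6}$$

The map $Y\mapsto\Omega(Y\cdot,\cdot)$ identifies the Lie algebra $\mathfrak{sp}$ with the space of quadratic forms. Up to a constant factor, it turns commutators into Poisson brackets.

We say that a profile is *regular on $I$ at $\omega$* if the map $\phi_I\mapsto T_I\in\mathrm{Sp}$ is a submersion at that profile. By (6), this means that every real quadratic form on the solutions of (3) is induced by some $\delta M$. Regularity persists when $I$ is enlarged.

**Proposition 3 (Regularity).** *There is a deterministic interval $I$ such that, almost surely, the ground state is regular on $I$ at every $\omega\ne0$.*

This is proved in Section 4.1.

## 3 Main results

### 3.1 Localization

Let $e_R(w)$ be the sum of the terms of (4) that involve a site with $|n|>R$.

**Theorem 1 (Localization at all frequencies).** *Under Assumptions 1 and 2:*

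1. *$\gamma(\omega)>0$ for every real $\omega\neq0$.*
2. *Almost surely, $H$ has pure point spectrum. Every eigenvector is of the form $M^{1/2}w$, where $w$ solves (3) at the corresponding eigenvalue $\omega\neq0$, and*
$$\boxed{\limsup_{|n|\to\infty}\frac1{|n|}\log|w_n|\le-\gamma(\omega).}$$
3. *Almost surely, every solution of $i\partial_tw=\sigma Mw$ in $\ell^2$ satisfies $\lim_{R\to\infty}\sup_{t\in\mathbb R}e_R(w(t))=0$.*

The decaying modes thus form an orthogonal basis for the energy scalar product $\langle\cdot,M\cdot\rangle$. By the first statement, the finite-frequency divergence found at leading order in [13] does not correspond to a zero of the exact exponent.

There is no spectral gap at zero. Indeed, for $w=(0,\phi\mathbf 1_{|n|\le R})$ the energy (4) stays bounded while $\|w\|\to\infty$, so $H$ is not invertible. Its eigenvalues therefore accumulate at $0$.

### 3.2 The localization length at low frequency

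**Assumption 3 (Dense condensate on the chain).** We have $W=1$ and $g>0$. The $V_n$ are i.i.d., the support $\mathcal V$ of their law is compact and contains at least two points, and $\mu>\max\mathcal V$.

Then $\phi$ is bounded below and $L_+$ is invertible (Appendix B). We introduce the local inverse stiffness and the local compressibility

$$r_n=\frac1{\phi_n\phi_{n+1}},\qquad\kappa_n=\phi_n\,(L_+^{-1}\phi)_n .$$

Both are positive. Let $\bar r,\bar\kappa$ be their expectations, and set

$$Z_n=\frac{r_n}{\bar r}-\frac{\kappa_{n+1}}{\bar\kappa},\qquad\Sigma^2=\sum_{n\in\mathbb Z}\mathbb E[Z_0Z_n].$$

**Theorem 2 (The $\omega^{-2}$ law).** *Under Assumption 3, we have $0<\Sigma^2<\infty$ and, as $\omega\to0$,*

$$\boxed{\gamma(\omega)=\frac{\bar r\,\bar\kappa\,\Sigma^2}8\,\omega^2+O\big(|\omega|^3\log^2|\omega|\big).}$$

*If moreover $V_0$ has a density, then almost surely every mode of Theorem 1 with small enough frequency satisfies $|n|^{-1}\log|\hat w_n|\to-\gamma(\omega)$ as $|n|\to\infty$.*

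For weak centered disorder, a formal expansion of the constant gives $\mathrm{Var}(V_0)/(16\mu^3)$, in agreement with [13]. Some restriction on the disorder is expected here, since other exponents are predicted when the condensate has very weak links [12].

## 4 Lyapunov exponents

This section proves Proposition 3 and the first statement of Theorem 1.

### 4.1 Rank of the transfer matrices

The next lemma plays the role that Zariski density plays for independent matrices [10]. Its first step is the maximal rank argument of geometric control theory.

**Lemma 4.** *For every $\omega\ne0$, some profile is regular at $\omega$ on some interval.*

*Proof.* Fix a constant $\phi_*>0$ such that $m=2g\phi_*^2$ is large, in a sense specified below.

**1. The attainable directions form a Lie algebra.** Call *word* a finite sequence $\xi=(\phi_1,\dots,\phi_\ell)$ of positive layers, extended by $\phi_*$ on both sides. Let $T(\xi)=A_{\ell+1}\cdots A_0$, and let $\mathfrak h(\xi)\subset\mathfrak{sp}$ be the space of all $T^{-1}\delta T$ obtained by varying $\xi$. The word $\xi\xi'=(\xi,\phi_*,\phi_*,\xi')$ satisfies $T(\xi\xi')=T(\xi')T(\xi)$. Hence

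$$\mathfrak h(\xi\xi')\supset\mathfrak h(\xi)+T(\xi)^{-1}\mathfrak h(\xi')T(\xi).\tag{7}$$

Let $\mathfrak g$ be the span of all the spaces $\mathfrak h(\xi)$, and let $\xi_0$ maximize $\dim\mathfrak h(\xi)$. By (7) and maximality, $T(\xi_0)^{-1}\mathfrak gT(\xi_0)\subset\mathfrak h(\xi_0)$. Comparing dimensions gives $\mathfrak g=\mathfrak h(\xi_0)$.

By (7) again, $T(\xi)^{-1}\mathfrak gT(\xi)=\mathfrak g$ for every word. Differentiating in $\xi$ gives $[\mathfrak g,\mathfrak h(\xi)]\subset\mathfrak g$, so $\mathfrak g$ is a Lie algebra. It remains to show that its complexification $\mathfrak g_{\mathbb C}$ contains all quadratic forms.

**2. Variations of the constant profile.** For $\phi\equiv\phi_*$, equation (3) is

$$-\Delta w+\begin{pmatrix}m&-\omega\\-\omega&0\end{pmatrix}w=0 .$$

We identify its solutions with their data $\hat w_0$. By (6), the variation $\delta\phi=\phi_*\mathbf 1_{\{x\}}$ produces the quadratic form

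$$q_x(w)=\big(\Delta(a^2+b^2)\big)_x+2m\,a_x^2 .$$

It belongs to $\mathfrak g$ for every $x=(n,s)$ with $n\ge1$.

The matrix above has eigenvalues $\eta_1>0$ and $\eta_2=-\omega^2/\eta_1$, with $\eta_1/m\to1$ as $m\to\infty$. Its orthonormal eigenvectors $\mathbf e_1,\mathbf e_2$ have nonzero first components $\alpha_1,\alpha_2$, because $\omega\ne0$. Writing $w=F\mathbf e_1+G\mathbf e_2$, we get

$$q_x=\big(\Delta(F^2+G^2)\big)_x+2m\big(\alpha_1^2F_x^2+\alpha_2^2G_x^2\big)+4m\alpha_1\alpha_2F_xG_x.\tag{8}$$

Let $\chi_1,\dots,\chi_W$ be a real orthonormal eigenbasis of $-\Delta_\Gamma$, with eigenvalues $0=\epsilon_1<\epsilon_2\le\cdots$ and $\chi_1$ constant. The general solution is

$$F=\sum_{j,\pm}F_j^\pm\lambda_j^{\pm n}\chi_j(s),\qquad G=\sum_{k,\pm}G_k^\pm\tau_k^{\pm n}\chi_k(s),$$

where $\lambda_j+\lambda_j^{-1}=2+\epsilon_j+\eta_1$ and $\tau_k+\tau_k^{-1}=2+\epsilon_k+\eta_2$. As $m\to\infty$, the roots can be chosen as follows:

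- $\lambda_j$ is real and $\lambda_j/m\to1$;
- $\tau_1$ is non-real, has modulus one, and tends to $1$;
- for $k\ge2$, $\tau_k$ is real and tends to a limit larger than $1$, which determines $\epsilon_k$.

The Poisson bracket of two of the coordinates $F_j^\pm,G_k^\pm$ is nonzero exactly for the pairs $(F_j^+,F_j^-)$ and $(G_k^+,G_k^-)$.

**3. Separation of the mixed terms.** As a function of $n$, the form (8) is a finite sum of geometric sequences. The ratios coming from $F^2$ and $G^2$ have modulus of order $m^2$, $1$ or $m^{-2}$. The ratios $\lambda_j^{\pm1}\tau_k^{\pm'1}$ coming from $FG$ have modulus of order $m^{\pm1}$, so they differ from the former when $m$ is large.

For large $m$, each mixed ratio also determines both signs and the pair $(\epsilon_j,\epsilon_k)$. Its size gives the sign $\pm$. After division by $m^{\pm1}$, it is close to $\lim\tau_k^{\pm'1}$, which gives $\epsilon_k$, and gives $\pm'$ if $k\ge2$. If $k=1$, its argument gives $\pm'$. Finally $\lambda_j$ gives $\epsilon_j$.

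Geometric sequences with distinct ratios are linearly independent. Hence $\mathfrak g_{\mathbb C}$ contains

$$\sum_{j:\,\epsilon_j=\epsilon}\ \sum_{k:\,\epsilon_k=\epsilon'}\chi_j(s)\chi_k(s)F_j^\pm G_k^{\pm'}$$

for all $\epsilon,\epsilon',s$ and all signs. Take $\epsilon=0$ or $\epsilon'=0$ and let $s$ vary. Since the $\chi_j$ are linearly independent, $\mathfrak g_{\mathbb C}$ contains every $F_1^\pm G_k^{\pm'}$ and every $F_j^\pm G_1^{\pm'}$.

**4. Generation.** Say that two conjugate pairs of coordinates are *linked* if their four mixed products lie in $\mathfrak g_{\mathbb C}$. By Step 3, the graph of links is connected. If $(P,Q)$ is a conjugate pair, and $U,U'$ are linear forms in the other coordinates with $\{U,U'\}=0$, then

$$\{UP,U'Q\}=\{P,Q\}\,UU'.$$

Two distinct pairs linked to a third are therefore linked, so all pairs are linked. Taking $U=U'$ yields the quadratic forms within each pair. Thus $\mathfrak h(\xi_0)=\mathfrak{sp}$. ∎

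*Proof of Proposition 3.* Let $\Pi_I(\phi,\omega)$ be the sum of the squares of the minors of order $\dim\mathrm{Sp}$ of the differential of $\phi_I\mapsto T_I$. It is a polynomial in $\omega$ and a Laurent polynomial in finitely many values of $\phi$. Regularity means $\Pi_I\ne0$.

By Lemma 4, there is an interval $J$ with $\Pi_J\not\equiv0$. Then $\Pi_J(\cdot,\omega)\equiv0$ for only finitely many $\omega$. Applying Lemma 4 at the nonzero ones and enlarging $J$, we may assume that $\Pi_J(\cdot,\omega)\not\equiv0$ for every real $\omega\neq0$.

Let $J'$ be a translate of $J$, far enough for $\Pi_J$ and $\Pi_{J'}$ to involve disjoint intervals of layers. The zero set of a nonzero Laurent polynomial is null. So, by Proposition 2, $\Pi_J(\phi,\cdot)$ almost surely has finitely many roots. These roots do not depend on the variables of $\Pi_{J'}$. A second application of Proposition 2 shows that, almost surely, $\Pi_{J'}(\phi,\cdot)$ vanishes at none of the nonzero real ones. Any $I\supset J\cup J'$ has the required property. ∎

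### 4.2 Absence of zero exponents

We use the following theorem of Ledrappier [15]; see also [2].

> Let $(Y_n)_{n\in\mathbb Z}$ be a stationary ergodic process in a Polish space, with shift $\vartheta$. Let $B(Y)\in GL(d,\mathbb R)$ be a Borel function of $(Y_n)_{n\ge0}$, bounded together with its inverse, whose Lyapunov exponents all vanish. If a measurable family $\pi(Y)$ of probability measures on the projective space satisfies $\pi(\vartheta Y)=B(Y)_*\pi(Y)$ almost surely, then $\pi$ is almost surely a function of $(Y_n)_{n\ge0}$.

Fix $\omega\ne0$ and suppose that $\gamma(\omega)=0$.

**1. A measure determined by the past and also by the future.** The Oseledets theorem [1] gives invariant splittings $\mathbb R^{4W}=E_n^s\oplus E_n^c\oplus E^u_n$, corresponding to the negative, zero and positive exponents. Here $E^c_n\neq0$. The space $E^s_n$ is a function of $(A_j)_{j\ge n}$, and $E^u_n$ is a function of $(A_j)_{j<n}$. Conservation of $\Omega$ and a count of dimensions give the symplectic complements

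$$(E_n^s)^\perp=E_n^s\oplus E_n^c,\qquad(E_n^u)^\perp=E_n^u\oplus E^c_n .$$

Since projective spaces are compact, there is a stationary family of probability measures $\pi_n$ on $\mathbb P(E_n^c)$, measurable in $(A_j)_{j\in\mathbb Z}$, with $\pi_{n+1}=(A_n)_*\pi_n$ [1, Section 1.5]. Let $\pi^+_n$ and $\pi_n^-$ be its images in the projective spaces of $(E_n^s)^\perp/E_n^s$ and $(E_n^u)^\perp/E_n^u$.

Equip the first quotient with an orthonormal basis that is a fixed Borel function of $(A_{n+j})_{j\ge0}$. The induced cocycle then depends only on the future, and it is bounded together with its inverse. Its exponents vanish, because every class has a representative in $E^c_n$, which grows subexponentially in both directions of time.

By Ledrappier's theorem, $\pi_n^+$ is a function of $(A_j)_{j\ge n}$. Reversing time, $\pi_n^-$ is a function of $(A_j)_{j<n}$.

**2. The resulting constraint.** Let $I=[p,q]$ be given by Proposition 3. The objects

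$$E_-=E^u_{p-1},\qquad\pi^-=\pi^-_{p-1},\qquad E_+=E^s_{q+2},\qquad\pi^+=\pi^+_{q+2}$$

have versions that are Borel functions of $\phi_{I^c}$. Let $\mathcal N(\phi_{I^c})$ be the set of $T\in\mathrm{Sp}$ with the following two properties:

- $TE_-^\perp\cap E_+^\perp$ is a complement of $TE_-$ in $TE_-^\perp$, and of $E_+$ in $E_+^\perp$;
- the isomorphism $\Theta_T:E_-^\perp/E_-\to E_+^\perp/E_+$ induced by $T$ and this complement maps $\pi^-$ to $\pi^+$.

Almost surely $T_I\in\mathcal N(\phi_{I^c})$, the complement being $E^c_{q+2}$.

**3. The constraint has Haar measure zero.** Choose a complement $E$ of $E_-$ in $E_-^\perp$. It is a symplectic subspace, and we embed $\mathrm{Sp}(E)$ in $\mathrm{Sp}$ by letting it act trivially on $E^\perp$. Every $h\in\mathrm{Sp}(E)$ preserves $E_-$ and $E_-^\perp$, so that $\Theta_{Th}=\Theta_T\circ h$. For fixed $T$, the set $\{h:Th\in\mathcal N\}$ is therefore empty or a coset of the stabilizer of $\pi^-$.

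This stabilizer is a proper closed subgroup of $\mathrm{Sp}(E)$. Indeed, a measure invariant under the whole group would have full support, by transitivity. But Poincaré recurrence for the symplectic matrix $\mathrm{diag}(2\,\mathrm{Id},\frac12\mathrm{Id})$ would confine it to the two eigenspaces.

Since $\mathrm{Sp}(E)$ is connected, the stabilizer is Haar-null. By Fubini's theorem and the right invariance of Haar measure on $\mathrm{Sp}$, the set $\mathcal N$ is Haar-null.

**4. Conclusion.** Consider the profiles that are regular on $I$ at $\omega$ and satisfy $T_I\in\mathcal N(\phi_{I^c})$. This Borel set has null sections, because a submersion pulls null sets back to null sets. It has probability zero by Proposition 2. It has probability one by Proposition 3 and Step 2. This contradiction proves that $\gamma(\omega)>0$. ∎

## 5 Pure point spectrum

### 5.1 Spectral averaging

**Lemma 5.** *Fix a profile $\phi$, an interval $I$, a finitely supported $f$ and a Lebesgue-null Borel set $S\subset\mathbb R\setminus\{0\}$. Let $\nu_f^\xi$ be the spectral measure associated with $(\xi,\phi_{I^c})$. Then $\nu_f^\xi(S)=0$ for almost every $\xi$ for which this profile is regular on $I$ at all nonzero frequencies.*

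*Proof.* Let $(\xi_0,\omega_0)$ be a regular pair with $\omega_0\ne0$. We will find neighborhoods $O$ of $\xi_0$ and $J$ of $\omega_0$ such that $\nu^\xi_f(S\cap J)=0$ for almost every $\xi\in O$. Countably many such products $O\times J$ cover all the regular pairs, so the lemma follows. By the symmetry $(a,b,\omega)\mapsto(a,-b,-\omega)$, we may assume that $\omega_0>0$.

**1. A monotone direction.** By regularity, there is a direction $\zeta\in\mathbb R^{I\times\Gamma}$ such that $M'=\partial_\zeta M(\xi_0)$ is positive definite on the solutions of $M(\xi_0)w=\omega_0\sigma w$.

Let $K^\circ$ be an interval containing $I$, its two neighbors and the layers that support $f$. Let $K$ be $K^\circ$ together with its two neighbors. A function on $K\times\Gamma$ that solves the equation on $K^\circ\times\Gamma$ extends to a global solution. By compactness of the unit sphere in finite dimension, there are constants $C_1,C_2>0$ such that, for all $w$,

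$$\|w\|_K^2\le C_1\langle w,M'w\rangle+C_2\|(M(\xi_0)-\omega_0\sigma)w\|^2_{K^\circ}.\tag{9}$$

Here the subscripts indicate the layers on which the norm is taken.

**2. A resolvent bound.** Set $M_t=M(\xi+t\zeta)$, which is holomorphic in small complex $t$. Let $\varepsilon>0$ be small, and suppose that

$$|\xi-\xi_0|,\ |t|,\ |z-\omega_0|\le\varepsilon,\qquad\operatorname{Im}z>0,\qquad t=t_1-it_2\ \text{ with }t_2>0 .$$

Then $M_t=M_{t_1}-it_2(M'+O(\varepsilon))$, where the error is a multiplication operator supported in $K^\circ$.

Suppose that $w\in\ell^2$ solves $(M_t-z\sigma)w=h$, with $h$ supported in $K^\circ$. Pair the equation with $w$, multiply by $\bar z$ and take imaginary parts. The term containing $\sigma$ drops out, which leaves

$$\operatorname{Im}z\,\langle w,M_{t_1}w\rangle+t_2\big(\omega_0\langle w,M'w\rangle+O(\varepsilon)\|w\|_K^2\big)=-\operatorname{Im}\big(\bar z\langle w,h\rangle\big).$$

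The first term is nonnegative by (4). Therefore

$$\langle w,M'w\rangle\le Ct_2^{-1}\|w\|_K\|h\|+C\varepsilon\|w\|_K^2 .$$

We also have $\|(M(\xi_0)-\omega_0\sigma)w\|_{K^\circ}\le\|h\|+C\varepsilon\|w\|_K$. Inserting both bounds in (9) and fixing $\varepsilon$ small enough, we obtain

$$\|w\|_K\le Ct_2^{-1}\|h\|.\tag{10}$$

If $h=0$, then $w$ vanishes on $K$. It then solves $(M_{t_1}-z\sigma)w=0$, so $w=0$. Thus $M_t-z\sigma$ is an injective finite-rank perturbation of an invertible operator, and it is invertible.

**3. Averaging.** The function $\mathcal G(t)=\langle f,(M_t-z\sigma)^{-1}f\rangle$ is holomorphic near the closed lower half-disc of radius $\varepsilon$. By (10), it satisfies $|\mathcal G(t)|\le C/t_2$. On the half-circle, $|\varepsilon^2-t^2|=2\varepsilon t_2$. Cauchy's theorem gives

$$\Big|\int_{-\varepsilon}^\varepsilon(\varepsilon^2-t^2)\,\mathcal G(t)\,dt\Big|\le C,$$

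uniformly in $z$. By (5), the measure $\int_{-\varepsilon}^\varepsilon(\varepsilon^2-t^2)\nu_f^{\xi+t\zeta}dt$ has a bounded Stieltjes transform in the upper half-disc of radius $\varepsilon$ around $\omega_0$. It is therefore absolutely continuous on $J=(\omega_0-\varepsilon,\omega_0+\varepsilon)$.

So, for every $\xi$ near $\xi_0$, we have $\nu_f^{\xi+t\zeta}(S\cap J)=0$ for almost every small real $t$. Fubini's theorem completes the proof. ∎

### 5.2 End of the proof of Theorem 1

**1. The exceptional frequencies carry no spectral weight.** For a profile $\phi$, let $S(\phi)$ be the set of $\omega\ne0$ such that, for some $k\le4W$, one of the sequences

$$\frac1n\log\big\|\wedge^k(A_{n-1}\cdots A_0)\big\|,\qquad\frac1n\log\big\|\wedge^k(A_{-n}^{-1}\cdots A_{-1}^{-1})\big\|$$

fails to converge to $\gamma_1(\omega)+\dots+\gamma_k(\omega)$. This condition is Borel in $(\phi,\omega)$, and it is unaffected by changing finitely many values of $\phi$. By the Furstenberg–Kesten theorem and Fubini's theorem, $S(\phi)$ is almost surely Lebesgue-null.

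Take $I$ from Proposition 3, and let $\delta_\alpha$, $\alpha\in X\times\{1,2\}$, be the canonical basis of $\ell^2$. Let $N$ be the set of profiles such that

- $\phi$ is regular on $I$ at every $\omega\ne0$;
- $S(\phi)$ is Lebesgue-null;
- $\nu_{\delta_\alpha}(S(\phi))>0$ for some $\alpha$.

This set is Borel, since each moment of $\nu_{\delta_\alpha}$ is a continuous function of finitely many values of $\phi$. As $S(\phi)$ does not depend on $\phi_I$, Lemma 5 shows that the sections of $N$ are null. By Propositions 2 and 3, almost surely $\nu_{\delta_\alpha}(S(\phi))=0$ for all $\alpha$.

The operators $M$ and $H$ are injective, so $M^{1/2}\sigma$ has dense range and

$$\mathbf 1_{S(\phi)\cup\{0\}}(H)=0.\tag{11}$$

**2. Growth of solutions at the other frequencies.** We use the deterministic Oseledets theorem [21, Proposition 1.3]: if the exterior powers of the products of a bounded sequence of matrices have limiting growth rates $\gamma_1+\dots+\gamma_k$, then every nonzero vector has a limiting growth rate, equal to one of the $\gamma_j$.

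For $\omega\notin S(\phi)\cup\{0\}$, this applies at both ends of the strip, and no $\gamma_j$ vanishes. Every polynomially bounded solution of (3) therefore decays at both ends, at a rate at least $\gamma(\omega)$.

**3. Generalized eigenfunctions.** Set

$$\nu_{\alpha\beta}(S)=\langle M^{1/2}\sigma\delta_\alpha,\mathbf 1_S(H)M^{1/2}\sigma\delta_\beta\rangle,\qquad\nu=\sum_\alpha\rho_\alpha^{-2}\nu_{\alpha\alpha},$$

where $\rho_\alpha=1+|n|$ for $\alpha$ in the layer $n$. The measure $\nu$ is finite and has the same null sets as the spectral resolution of $H$.

For $\nu$-almost every $\omega$, the densities $k_{\alpha\beta}=d\nu_{\alpha\beta}/d\nu$ form a nonnegative matrix with $\sum_\alpha\rho_\alpha^{-2}k_{\alpha\alpha}=1$. In particular $k\neq0$ and $|k_{\alpha\beta}|\le\rho_\alpha\rho_\beta$. The identity $(\sigma M)\sigma M^{1/2}=\sigma M^{1/2}H$ shows that each column of $k$ solves $\sigma Mw=\omega w$.

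By (11) and Step 2, for $\nu$-almost every $\omega$ there is thus a nonzero solution $w\in\ell^2$. Then $M^{1/2}w$ is an eigenvector of $H$. So $\nu$ is carried by the countable set of eigenvalues, and the spectrum is pure point.

Conversely, if $Hu=\omega u$ with $u\neq0$, then $\omega\notin S(\phi)\cup\{0\}$ by (11). The vector $w=\omega^{-1}\sigma M^{1/2}u$ satisfies $M^{1/2}w=u$ and solves (3). Step 2 gives its decay.

**4. Dynamics.** Since the spectrum is pure point, every orbit of $e^{-itH}$ is precompact. Write (4) as $\|\mathcal Qw\|^2$, where $\mathcal Qw$ is the family of weighted differences and values appearing there. As $\|\mathcal Qw\|=\|M^{1/2}w\|$, the set $\{\mathcal Qw(t)\}_{t\in\mathbb R}$ is precompact in an $\ell^2$ space. Its tails are therefore uniformly small, which is the third statement. ∎

## 6 Low frequencies

We now prove Theorem 2, and by symmetry we take $\omega>0$. The computation follows the phase method used for harmonic chains and weakly random operators [19, 20], which was extended to mixing potentials in [22].

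Call a translation-covariant sequence $F_n(V)$ *quasilocal* if it is bounded and, on $\mathcal V^{\mathbb Z}$,

$$|F_n(V)-F_n(V')|\le C\sum_je^{-c|n-j|}|V_j-V'_j| .$$

Such sequences have exponentially decaying correlations. We show in Appendix B that $\phi_n$, $r_n$ and $\kappa_n$ are quasilocal, and that the kernel $\mathsf K_{nm}=\phi_nL_+^{-1}(n,m)\phi_m$ satisfies, for some $c_0>0$,

$$|\mathsf K_{nm}|\le Ce^{-c_0|n-m|},\qquad|\mathsf K_{nm}-\mathsf K'_{nm}|\le Ce^{-c_0|n-m|}\sum_je^{-c_0|n-j|}|V_j-V_j'|.\tag{12}$$

Primes refer to the potential $V'$.

### 6.1 Reduction to two dimensions

Fix $0<\beta<c_0/2$, and let $\mathcal X_\beta$ be the space of sequences with norm $\sup_ne^{-\beta|n|}|Y_n|$. In this space, (3) is equivalent to $a=\omega L_+^{-1}b$ and $L_-b=\omega^2L_+^{-1}b$. Set

$$\theta_n=b_n/\phi_n,\qquad p_n=\frac{\theta_{n+1}-\theta_n}{\omega r_n},\qquad Y_n=(\theta_n,p_n).$$

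The equation becomes

$$Y_{n+1}-Y_n=\omega(\mathcal KY)_n,\qquad(\mathcal KY)_n=\Big(r_np_n,\ -\sum_m\mathsf K_{n+1,m}\theta_m\Big).\tag{13}$$

Let $\mathcal S$ be the discrete primitive vanishing at $0$. Both $\mathcal S$ and $\mathcal K$ are bounded on $\mathcal X_\beta$ and on $\mathcal X_{2\beta}$. For small $\omega$, equation (13) therefore has exactly one solution in $\mathcal X_\beta$ with given $Y_0$, namely $Y=(1-\omega\mathcal{SK})^{-1}Y_0$. By translation covariance,

$$Y_{n+1}=B_nY_n,\qquad B_n=1+\omega\begin{pmatrix}0&r_n\\-\kappa_{n+1}&0\end{pmatrix}+O(\omega^2),\tag{14}$$

with $B_n$ analytic in $\omega$.

By (12) and the quasilocality of $r_n$, the norm of $\mathcal K-\mathcal K':\mathcal X_\beta\to\mathcal X_{2\beta}$ is at most $C\sum_je^{-c|j|}|V_j-V_j'|$. Moreover,

$$Y-Y'=\omega(1-\omega\mathcal{SK}')^{-1}\mathcal S(\mathcal K-\mathcal K')Y .$$

Hence $B_n$ is quasilocal, uniformly for small complex $\omega$, and its Taylor coefficients are quasilocal too.

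Only a plane of solutions of (3) lies in $\mathcal X_\beta$, so $\gamma_1\ge\beta$. On this plane, $|Y_n|$ and $|\hat w_{n+1}|$ are comparable, with constants depending on $\omega$. The two exponents of $(B_n)$ are thus exponents of $(A_n)$. They are $O(\omega)$ by (14), so they equal $\pm\gamma(\omega)$. In particular, $\mathbb E\log\det B_0=0$.

An $\ell^2$ solution lies in this plane and cannot decay at the rate $\gamma_1$. With Section 5.2, this proves the last statement of Theorem 2.

### 6.2 Expansion of the exponent

Set $k=\omega\sqrt{\bar r\bar\kappa}$ and $z_n=\sqrt{\bar\kappa}\,\theta_n+i\sqrt{\bar r}\,p_n$, for a real solution. Then (14) reads $z_{n+1}=P_nz_n+Q_n\bar z_n$, where

$$P_n=1-iks_n+O(k^2),\qquad Q_n=ikd_n+O(k^2),$$

$$s_n=\tfrac12\Big(\frac{r_n}{\bar r}+\frac{\kappa_{n+1}}{\bar\kappa}\Big),\qquad d_n=\tfrac12Z_n .$$

Note that $\mathbb Es_n=1$, $\mathbb Ed_n=0$ and $\det B_n=|P_n|^2-|Q_n|^2$. The phase $\zeta_n=\bar z_n/z_n$ obeys

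$$\zeta_{n+1}=\frac{\bar P_n\zeta_n+\bar Q_n}{P_n+Q_n\zeta_n}=\zeta_n+ik\big(2s_n\zeta_n-d_n-d_n\zeta_n^2\big)+O(k^2).\tag{15}$$

Choose $z_0$ uniformly on the unit circle, independently of $V$. Then $N^{-1}\mathbb E\log|z_N|\to\gamma(\omega)$. Write $\operatorname{Av}F_n$ for the limit of $N^{-1}\sum_{n<N}\mathbb EF_n$, taken along a subsequence on which the finitely many averages below converge.

We have $Q_n/P_n=ikd_n+k^2\tilde q_n+O(k^3)$ with $\tilde q_n$ quasilocal. Subtracting $\frac12\log\det B_n$ from $\log|z_{n+1}/z_n|$ and expanding, we find

$$\gamma=\operatorname{Re}\operatorname{Av}\Big(ikd_n\zeta_n+k^2\tilde q_n\zeta_n+\tfrac12k^2d_n^2\zeta_n^2\Big)+\tfrac12k^2\,\mathbb Ed_0^2+O(k^3).\tag{16}$$

**1. Decorrelation.** The circle maps in (15) are $(1+Ck)$-Lipschitz and quasilocal. If $V$ is changed only beyond the site $n+L$, then for small $k$ the phase $\zeta_n$ changes by at most

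$$C\sum_{j<n}(1+Ck)^{n-j}e^{-c(n+L-j)}\le Ce^{-cL}.$$

Take $L=\lceil C_0\log(1/k)\rceil$ with $C_0$ large. Let $F_n$ be a product of at most two terms of quasilocal sequences, with indices of the form $n+j$, $j\geq0$. Splitting the independent variables at $n-L/2$ gives, for $l=1,2,3$,

$$\mathbb E[F_n\zeta_{n-L}^l]=\mathbb EF_n\,\mathbb E\zeta^l_{n-L}+O(k^2).\tag{17}$$

Since $\zeta_n=\zeta_{n-L}+O(kL)$, it follows that

$$\operatorname{Av}(F_n\zeta_n^l)=\mathbb EF_0\operatorname{Av}\zeta_n^l+O(kL).\tag{18}$$

**2. Equidistribution of the phase.** For $l=1,2$, equation (15) gives

$$\zeta_{n+1}^l-\zeta_n^l=ilk\big(2s_n\zeta_n^l-d_n\zeta_n^{l-1}-d_n\zeta_n^{l+1}\big)+O(k^2).$$

The left side has zero average. By (18), we get $\operatorname{Av}\zeta_n^l=O(kL)$, and then

$$\operatorname{Av}(F_n\zeta_n^l)=O(kL),\qquad l=1,2.\tag{19}$$

The terms $\tilde q_n\zeta_n$ and $d_n^2\zeta_n^2$ thus contribute $O(k^3L)$ to (16).

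**3. The main term.** Write $\zeta_n=\zeta_{n-L}+\sum_{j=1}^L(\zeta_{n-j+1}-\zeta_{n-j})$. Using (17), (15) and then (19), we obtain

$$\begin{aligned}\operatorname{Av}(d_n\zeta_n)&=ik\sum_{j=1}^L\operatorname{Av}\Big(d_{n+j}\big(2s_n\zeta_n-d_n-d_n\zeta_n^2\big)\Big)+O(k^2L)\\&=-ik\sum_{j\ge1}\mathbb E[d_0d_j]+O(k^2L^2).\end{aligned}$$

Inserting this in (16) gives

$$\gamma=\frac{k^2}2\sum_{j\in\mathbb Z}\mathbb E[d_0d_j]+O(k^3L^2)=\frac{k^2\Sigma^2}8+O(k^3L^2),$$

which is the stated expansion.

### 6.3 Positivity of the constant

For the constant potential $v\in\mathcal V$, the ground state is constant, with $\phi^2=(\mu-v)/g$. Then $\kappa_n=1/(2g)$, and $Z_n$ takes the value

$$Z^{(v)}=\frac g{(\mu-v)\bar r}-\frac1{2g\bar\kappa},$$

which is strictly increasing in $v$.

Let $h_\ell=\sum_{n\in\mathbb Z}\mathbb E[Z_n\mid V_1,\dots,V_\ell]$. Since $Z_n$ is centered and quasilocal, $h_\ell$ is a continuous function on $\mathcal V^\ell$, and $h_\ell(v,\dots,v)=\ell Z^{(v)}+O(1)$ uniformly in $\ell$. For large $\ell$ it is not constant, so $\operatorname{Var}h_\ell>0$.

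Cut $[1,N\ell]$ into $N$ blocks of length $\ell$. The conditional expectations of $\sum_{n=1}^{N\ell}Z_n$ on the different blocks are orthogonal. Each is a translate of $h_\ell$, up to an error that is exponentially small in the distance from the block to the endpoints. Bessel's inequality gives

$$\Sigma^2=\lim_{N\to\infty}\frac1{N\ell}\operatorname{Var}\sum_{n=1}^{N\ell}Z_n\ge\frac{\operatorname{Var}h_\ell}\ell>0 .$$

This completes the proof of Theorem 2. ∎

## Appendices

## A The ground state and its law

We use a standard comparison principle. Suppose that $u$ and $v$ solve (1) at a site $x$, with potentials $V^u_x\ge V^v_x$, and that $u_x,v_x>0$. Then

$$u_x=tv_x\ \text{ and }\ u_y\le tv_y\text{ for all }y\sim x\quad\Longrightarrow\quad t\le1.\tag{20}$$

Indeed, $V^u_x+gu_x^2-\mu=(\Delta u)_x/u_x\le(\Delta v)_x/v_x=V_x^v+gv_x^2-\mu$.

*Proof of Proposition 1.* The energy is coercive on $\Lambda\times\Gamma$, and $\mathcal E(|\psi|)\le\mathcal E(\psi)$, so there is a nonnegative minimizer. It solves (1) on $\Lambda\times\Gamma$. By connectedness, it is either zero or positive there.

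A positive solution has energy $-\frac g2\sum\phi_x^4<0$, so zero and a positive function cannot both be minimizers. For large $\Lambda$ the minimizer is positive, because $-\Delta+V-\mu$ has negative spectrum.

Applying (20) at a maximum of the ratio of two minimizers gives uniqueness, monotonicity in $\Lambda$ and monotonicity in $V$. At a maximum of a positive $\phi^\Lambda$, equation (1) gives $g(\phi^\Lambda)^2\le\mu-\inf V$. The limit $\phi$ is therefore positive and bounded, and it solves (1). It is a profile because

$$\sum_{y\sim x}\phi_y/\phi_x=\deg x+V_x+g\phi_x^2-\mu$$

is bounded. By uniqueness, $\phi^\Lambda$ is continuous in $V$, so $\phi$ is Borel. The limit does not depend on the exhaustion, which gives translation covariance. ∎

*Proof of Proposition 2.* Let $I=[p,q]$ and $\bar I=[p-1,q+1]$. Fix an admissible potential outside $\bar I$, and let $\phi(v)$ be the ground state for $V_{\bar I}=v\in\mathbb R^{\bar I\times\Gamma}$. By Assumption 1, it suffices to prove that $\mathcal A=\{v:\phi(v)\in N\}$ is Lebesgue-null.

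For $\phi=\phi(v)$ and $\phi'=\phi(v')$, we claim that

$$\sup_{I^c\times\Gamma}|\log\phi-\log\phi'|\le\max_{(\bar I\setminus I)\times\Gamma}|\log\phi-\log\phi'|.\tag{21}$$

The ratio $\phi'^\Lambda/\phi$ has finite support, so it attains its maximum over $I^c\times\Gamma$. If this happens outside $\bar I$, the maximum is at most $1$ by (20). Otherwise it is at most the maximum of $\phi'/\phi$ on the two layers $\bar I\setminus I$. Letting $\Lambda\uparrow\mathbb Z$ and exchanging $v$ and $v'$ proves (21).

Let $\Phi(v)=\phi(v)_{\bar I}$. By (21), the values of $\log\phi(v)$ outside $\bar I$ are Lipschitz functions of $\log\Phi(v)$. Since $v=\mu-g\phi^2+\Delta\phi/\phi$ on $\bar I$, the Borel map $\Phi$ is injective. Its inverse is Lipschitz on the intersection of the range with any compact subset of $(0,\infty)^{\bar I\times\Gamma}$.

The set $\Phi(\mathcal A)$ is Borel, being an injective Borel image of a Borel set. Fix the values on the two layers $\bar I\setminus I$. By (21), they determine $\phi(v)_{I^c}$. The corresponding section of $\Phi(\mathcal A)$ is thus contained in a single section of $N$, and is null. By Fubini's theorem, $\Phi(\mathcal A)$ is null. Lipschitz maps between spaces of equal dimension preserve null sets, so $\mathcal A$ is null. ∎

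## B Locality estimates for a dense condensate

Under Assumption 3, every $V\in\mathcal V^{\mathbb Z}$ is admissible. Comparison with constant potentials gives

$$\mu-\max\mathcal V\le g\phi_n^2\le\mu-\min\mathcal V .$$

Subtracting the equations (1) for $V$ and $V'$ gives

$$\tilde L(\phi'-\phi)=(V-V')\phi',\qquad\tilde L=L_-+g\phi'(\phi+\phi').$$

Each of the operators $L=L_+$ and $L=\tilde L$ is tridiagonal and satisfies $c\le L\le C$. The series $L^{-1}=C^{-1}\sum_{j\ge0}(1-L/C)^j$ shows that the kernel of $L^{-1}$ is positive and decays exponentially. This kernel therefore also inverts $L$ on sequences of small exponential growth. In particular,

$$|\phi_n-\phi'_n|\le C\sum_je^{-c|n-j|}|V_j-V_j'| ,$$

so $\phi_n$ and $r_n$ are quasilocal.

The first bound in (12) follows from the decay of the kernel. The second follows, with a smaller $c_0$, from

$$L_+^{-1}-L_+'^{-1}=L_+^{-1}\big(V'-V+3g(\phi'^2-\phi^2)\big)L_+'^{-1}.$$

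Summing (12) over $m$ shows that $\kappa_n=\sum_m\mathsf K_{nm}$ is quasilocal.
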